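\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\bO}{\mathbb O}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fu}{\mathfrak u}
\newcommand{\wh}{\widehat}
\newcommand{\hL}{\widehat L}
\newcommand{\re}{\mathrm e}

\begin{document}

\title[Cohomology in singular blocks without Koszulity]
{Cohomology in singular blocks for a quantum group, without Koszulity}
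\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U_\zeta$ be Lusztig's quantum group at a root of unity for which the
Kazhdan-Lusztig functor is an equivalence. A theorem of Ko, conjectured by
Parshall and Scott, says that in every block, singular or not, the dimensions of
the $\Ext$-groups from standard to irreducible modules are coefficients of
parabolic Kazhdan-Lusztig polynomials. We deduce this theorem directly from the
irreducible character formula for the corresponding affine Lie algebra. The proof
is an induction whose step is a twist by one simple root, controlled by a
computation in $\mathfrak{sl}_2$. It uses no gradings, no translation functors
and no reduction to regular weights.
\end{abstract}
\maketitle

\section{Introduction}

Let $\fg$ be a complex semisimple Lie algebra, and let $U_\zeta$ be its Lusztig
quantum group at a primitive $l$-th root of unity $\zeta\in\C$. The finite
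dimensional $U_\zeta$-modules of type $1$ form a highest weight category, with
standard modules $\Delta(\lambda)$ and irreducible modules $L(\lambda)$. Fix a
weight $\mu$ in the closure of the antidominant alcove $C^-$, and let $W_J$ be
its stabilizer in the affine Weyl group $W_l$. The dominant weights in the orbit
of $\mu$ are the $w.\mu$ with $w$ in a set $W^+(\mu)$ of shortest coset
representatives for $W_l/W_J$. We assume that $l$ is KL-good, meaning that the
Kazhdan-Lusztig functor from modules over the affine Lie algebra $\wh\fg$ to
$U_\zeta$-modules is an equivalence. Details are in \S\ref{sprelim}.

The main theorem of Ko \cite{Ko}, conjectured in \cite[Conjecture III]{PS14}, is
the formula
\begin{equation}\label{intro}
\sum_{n\ge0}\dim\Ext^n_{U_\zeta}(\Delta(y.\mu),L(w.\mu))\,t^n
=t^{\ell(w)-\ell(y)}\sum_{x\in W_J}(-1)^{\ell(x)}\bar P_{yx,w}
\end{equation}
for $y,w\in W^+(\mu)$. Here the $P_{y,w}\in\Z[t^2]$ are the Kazhdan-Lusztig
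polynomials, and the bar replaces $t$ by $t^{-1}$. At $t=-1$ this is the known
character formula for $L(w.\mu)$. The difficulty is to show that nothing cancels
in the Euler characteristic, that is, that the $\Ext$-groups vanish in every
other degree.

Soergel \cite{So89} proved the analogue of \eqref{intro} for the category
$\mathcal O$ of $\fg$, using purity. The two proofs in \cite{Ko} start from a
regular block. They rest on the standard Koszul gradings and graded translation
functors of Shan-Varagnolo-Vasserot \cite{SVV}, and on Fiebig's equivalences
\cite{Fie} to reach small $l$ and non-integral levels. Gruber \cite{Gr} later
treated the integral singular blocks of parabolic affine category $\mathcal O$,
again by means of \cite{SVV} and graded translation functors.

We prove \eqref{intro} for all KL-good $l$ (Theorem \ref{main}) without these
tools. Apart from standard facts, we use two results. One is the
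Kazhdan-Lusztig correspondence, which is the hypothesis. The other is the
character formula of Kashiwara-Tanisaki \cite{KT}, which also underlies the
regular case from which \cite{Ko} starts.

In a regular block, Vogan \cite{Vo} derived the $\Ext$ formula from the character
formula by induction, using wall crossing functors. These multiply $w$ on the
right, so they do not act on $W_l/W_J$. We multiply on the left instead, by
Arkhipov's twisting construction \cite{Ar}, for which a stabilizer is no
obstacle. Twisting does not preserve $\fg$-integrability, so we compute the Lie
algebra homology of all irreducible highest weight $\wh\fg$-modules with rational
highest weight of negative level (Theorem \ref{homology}).

Several ideas here are borrowed. The plan of the induction is Vogan's. The
description of a twisted irreducible module, and its link with the
Kazhdan-Lusztig conjecture, are due to Andersen-Stroppel \cite{AS} for the
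principal block of $\fg$. Coulembier-Mazorchuk \cite{CM} apply twisting to
$\Ext$-groups in singular blocks of $\fg$. Lemma \ref{reflect} is a Lie algebra
version of Demazure's lemma \cite{Dem}, and non-integral simple roots are crossed
much as with the Enright functor in \cite{KT}. Propagating parity from the side
opposite to $W_J$ is familiar for parity sheaves; see \cite{AMRW}. We assume no
result from the literature on twisting functors.

In \S\ref{sprelim} we fix notation, state the results we quote, and express the
$\Ext$-groups as homology. Three elementary lemmas are proved in \S\ref{stwist},
and the induction is carried out in \S\ref{ssing}.

\section{Quantum groups and affine Lie algebras}\label{sprelim}

We take $\fg$ to be simple. This loses nothing: the KL-good condition is imposed
on each simple factor, and both sides of \eqref{intro} are multiplicative over
the factors, the left side by the K\"unneth formula.

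Let $\fh$ be a Cartan subalgebra, $R\supset R^+$ the roots and the positive
roots, $X\supset X^+$ the integral and the dominant weights, and $\rho$ the half
sum of $R^+$. Long roots have squared length $2$. Let $D\in\{1,2,3\}$ be the ratio
of the squared lengths of long and short roots, and put
$d_\alpha=D(\alpha,\alpha)/2$ and $l_\alpha=l/\gcd(l,2d_\alpha)$. The group $W_l$
is generated by the reflections in the hyperplanes
$\langle x+\rho,\alpha^\vee\rangle\in l_\alpha\Z$, and its action is written
$w.x$. Its simple reflections are those in the walls of
\[
C^-=\{x\mid -l_\alpha<\langle x+\rho,\alpha^\vee\rangle<0
\text{ for all }\alpha\in R^+\}.
\]
For a subset $J$ of the simple reflections of a Coxeter group, $W_J$ is the
subgroup generated by $J$, and $W^J$ is the set of shortest representatives of
the cosets $wW_J$. When $W_J$ is finite we put
\[
P^J_{y,w}=\sum_{x\in W_J}(-1)^{\ell(x)}P_{yx,w}\qquad(y,w\in W^J),
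\]
where Kazhdan-Lusztig polynomials are written in $q=t^2$. If
$\mu\in\overline{C^-}\cap X$ has stabilizer $W_J$, then
$W^+(\mu)=\{w\in W^J\mid w.\mu\in X^+\}$.

\begin{rem}
If $l$ is odd and prime to $D$, then $W_l$ is the semidirect product of $l\Z R$
and the finite Weyl group, as written in \cite{Ko}. For other $l$, the linkage
principle \cite{An} requires the numbers $l_\alpha$. For instance, $L(0)$ occurs
in $\Delta(2)$ when $\fg=\mathfrak{sl}_2$ and $l=4$. In all cases our $W_l$ is the
integral Weyl group with which \cite[\S4]{Ko} works; see \S\ref{sskl}.
\end{rem}

\subsection{Affine Kac-Moody algebras}\label{ssaff}

Let $\wh\fg=\fg[z,z^{-1}]\oplus\C c\oplus\C d$, with Cartan subalgebra $\wh\fh$
and Weyl group $\wh W$; our reference is \cite{Kac}. Write
$\wh\fh^*=\fh^*\oplus\C\chi\oplus\C\delta$, where $\chi$ and $\delta$ are dual to
$c$ and $d$. Put $\wh\rho=\rho+g\chi$, with $g$ the dual Coxeter number, and
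$w.\lambda=w(\lambda+\wh\rho)-\wh\rho$. We write $\nu\le\lambda$ if $\lambda-\nu$
is a sum of positive roots. Let $\bO$ be the category $\mathcal O$ of $\wh\fg$,
with duality $M\mapsto M^\star$, Verma modules $M(\lambda)$ and irreducible
modules $\hL(\lambda)\cong\hL(\lambda)^\star$.

Let $\fn\subset\wh\fg$ be the sum of the \emph{negative} root spaces. For a weight
module $M$ we abbreviate $H_n(M)=H_n(\fn,M)$, which is zero for $n<0$. If
$M\in\bO$, each weight space of the complex $\bigwedge^\bullet\fn\otimes M$ is
finite dimensional, so we have polynomials
\[
h_\nu(M)=\sum_n\dim H_n(M)_\nu\,t^n\qquad(\nu\in\wh\fh^*).
\]
The weights of this complex show that
\begin{equation}\label{top}
h_\lambda(\hL(\lambda))=1,\qquad h_\nu(\hL(\lambda))=0\ \text{ unless }\nu\le\lambda.
\end{equation}
The universal property of Verma modules gives, naturally in $M\in\bO$,
\begin{equation}\label{hom}
\Hom_{\wh\fg}(M,M(\nu)^\star)\cong(H_0(M)_\nu)^*.
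\end{equation}

\subsection{Kazhdan-Lusztig polynomials and characters}\label{sspol}

Let $\Lambda$ be the set of $\lambda\in\wh\fh^*$ that are rational on all coroots
and satisfy $\langle\lambda+\wh\rho,c\rangle<0$. It is stable under $\wh W$. A
real root $\beta$ is \emph{integral} for $\lambda$ if
$\langle\lambda+\wh\rho,\beta^\vee\rangle\in\Z$. The reflections in these roots
generate the integral Weyl group $W(\lambda)$, a Coxeter group whose simple
reflections are determined by the positive integral roots.

For $\lambda\in\Lambda$, the orbit $W(\lambda).\lambda$ contains a unique weight
$\mu$ that is \emph{antidominant}, meaning that
$\langle\mu+\wh\rho,\beta^\vee\rangle\le0$ for all positive integral $\beta$
\cite[\S2]{KT}. Its stabilizer is a finite standard parabolic subgroup $W_J$ of
$W(\lambda)$. For $y,w\in W^J$ we put
\[
\ell(y.\mu)=\ell(y),\qquad p_{y.\mu,\,w.\mu}=t^{\ell(w)-\ell(y)}\bar P^J_{y,w},
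\]
computed in $W(\lambda)$. We put $p_{\nu,\lambda}=0$ if
$\nu\notin W(\lambda).\lambda$.

\begin{thm}[{\cite[Theorem 1.1(ii)]{KT}}]\label{char}
For $\lambda\in\Lambda$ we have the finite sum
$\ch\hL(\lambda)=\sum_\nu p_{\nu,\lambda}(-1)\ch M(\nu)$.
\end{thm}

In \cite{KT} the sum runs over $W(\lambda)$, and we have collected its terms by
cosets of $W_J$. Next we recall Deodhar's recursion \cite{Deo}. For a simple root
$\alpha$ of $\wh\fg$, we write
\[
s=s_\alpha,\qquad a(\nu)=\langle\nu+\wh\rho,\alpha^\vee\rangle,
\]
so that $s.\nu=\nu-a(\nu)\alpha$ and $a(s.\nu)=-a(\nu)$.

\begin{prop}\label{pol}
Let $\lambda\in\Lambda$, let $\alpha$ be a simple root, and put
$\lambda'=s.\lambda$.
\begin{enumerate}
\item We have $p_{\lambda,\lambda}=1$. If $\nu\ne\lambda$ and
$p_{\nu,\lambda}\ne0$, then $\nu<\lambda$, and all exponents in
$p_{\nu,\lambda}$ are positive and congruent to $\ell(\lambda)-\ell(\nu)$
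modulo $2$.
\item If $a(\lambda)\notin\Z$, then $p_{s.\nu,\lambda}=p_{\nu,\lambda'}$ for all
$\nu$.
\item Suppose $a(\lambda)\in\Z_{>0}$. There are integers $m_\xi$, for
$\xi\in W(\lambda).\lambda$, such that for all $\nu$ with $a(\nu)\in\Z$,
\begin{equation}\label{rec}
\sum_\xi m_\xi\,p_{\nu,\xi}=
\begin{cases}
p_{s.\nu,\lambda'}+t\,p_{\nu,\lambda'}&\text{if }a(\nu)<0,\\
0&\text{if }a(\nu)=0,\\
p_{s.\nu,\lambda'}+t^{-1}p_{\nu,\lambda'}&\text{if }a(\nu)>0.
\end{cases}
\end{equation}
Here $m_\lambda=1$, and any other $\xi$ with $m_\xi\ne0$ satisfies
$\xi<\lambda'$, $a(\xi)>0$ and $\ell(\xi)\equiv\ell(\lambda)\bmod2$.
\end{enumerate}
\end{prop}

\begin{proof}
By \cite[Theorem 3.1, Proposition 3.4]{So97}, with left and right interchanged,
the elements $\underline N_w=\sum_{y\in W^J}p_{y.\mu,w.\mu}N_y$ form the self-dual
basis of the antispherical module of the Hecke algebra. Part (1) lists standard
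properties of this basis, given that $y<w$ in $W^J$ implies $y.\mu<w.\mu$.

In (2), $\alpha$ is not integral, so $s$ maps the positive integral roots of
$\lambda'$ onto those of $\lambda$. Conjugation by $s$ is therefore an isomorphism
of Coxeter groups $W(\lambda')\to W(\lambda)$, and $s$ matches the antidominant
weights of the two orbits.

In (3), $s$ is a simple reflection of $W(\lambda)$. Both sides of \eqref{rec}
vanish off the orbit, so let $\nu=y.\mu$ and $\lambda=w.\mu$ with $y,w\in W^J$. The
three cases are $y<sy\in W^J$, $sy\notin W^J$ and $sy<y$. In these cases the
self-dual generator $C_s$ sends $N_y$ to $N_{sy}+tN_y$, to $0$ and to
$N_{sy}+t^{-1}N_y$. So the right side of \eqref{rec} is the coefficient of $N_y$
in $C_s\underline N_{sw}$. By (1) it lies in $\Z[t]$; let $m_\nu$ be its constant
term. Being self-dual, $C_s\underline N_{sw}$ equals
$\sum_y m_{y.\mu}\underline N_y$, which is \eqref{rec}. Finally $m_\lambda=1$, and
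any other nonzero $m_\xi$ has $a(\xi)>0$ and is the coefficient of $t$ in
$p_{\xi,\lambda'}$. Now apply (1).
\end{proof}

\subsection{The Kazhdan-Lusztig correspondence}\label{sskl}

Put $k=-g-l/(2D)$. Kazhdan and Lusztig \cite{KL} define a functor $\mathscr F_l$
from a category $\mathcal O_k$ of $[\wh\fg,\wh\fg]$-modules of level $k$ to
$U_\zeta$-mod. As in \cite{Ko}, we call $l$ \emph{KL-good} if $\mathscr F_l$ is an
equivalence, and we assume this here. Then $\mathscr F_l$ matches the standard,
costandard and irreducible modules with the same index \cite[Theorem 7.1]{Ta}.

By \cite[Corollary 3.2]{PS11}, restriction is an equivalence onto $\mathcal O_k$
from the category of $\fg$-integrable finite length modules of level $k$ in $\bO$
on which the Casimir operator is locally nilpotent. So we have an exact, fully
faithful functor $G\colon U_\zeta\text{-mod}\to\bO$ with $\fg$-integrable values
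and
\[
GL(\lambda)=\hL(\wh\lambda),\qquad G\Delta(\lambda)=M^+(\wh\lambda),\qquad
G\nabla(\lambda)=M^+(\wh\lambda)^\star\qquad(\lambda\in X^+).
\]
Here
\[
\wh\lambda=\lambda+k\chi-\frac{(\lambda,\lambda+2\rho)}{2(k+g)}\,\delta,
\]
and $M^+(\wh\lambda)$ is the largest $\fg$-integrable quotient of $M(\wh\lambda)$.
It is the parabolic Verma module induced from the irreducible $\fg$-module
$V(\lambda)$.

The same formula $x\mapsto\wh x$ identifies $\fh^*$ with the $\wh W$-stable set of
weights of level $k$ such that $(\wh x+\wh\rho,\wh x+\wh\rho)=(\rho,\rho)$. The
reflection $s_{\alpha+n\delta}$, for $\alpha\in R$, acts on $x$ as the reflection
in the zero set of
\[
\langle\wh x+\wh\rho,(\alpha+n\delta)^\vee\rangle
=\langle x+\rho,\alpha^\vee\rangle-nl/(2d_\alpha).
\]
Let $\mu\in\overline{C^-}\cap X$. The root $\alpha+n\delta$ is integral for
$\wh\mu$ exactly when $nl/(2d_\alpha)$ is an integer, and the integers of this
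form are the multiples of $l_\alpha$. The region where all positive integral
roots take negative values is $C^-$. Hence $\wh\mu\in\Lambda$ is antidominant,
and
\begin{equation}\label{weyl}
W(\wh\mu)=W_l\ \text{ as Coxeter groups},\qquad \wh{w.\mu}=w.\wh\mu .
\end{equation}

The following comparison is standard.

\begin{prop}\label{ext}
For $\nu,\lambda\in X^+$ we have
\[
\sum_n\dim\Ext^n_{U_\zeta}(\Delta(\nu),L(\lambda))\,t^n=h_{\wh\nu}(\hL(\wh\lambda)).
\]
\end{prop}

\begin{proof}
The spaces $F^n(V)=(H_n((GV)^\star)_{\wh\nu})^*$ form a cohomological
$\delta$-functor on $U_\zeta$-mod. By \eqref{hom},
\[
F^0(V)=\Hom(M(\wh\nu),GV)=\Hom(M^+(\wh\nu),GV)=\Hom_{U_\zeta}(\Delta(\nu),V).
\]
Let $\xi\in X^+$. As an $\fn$-module, $(G\nabla(\xi))^\star=M^+(\wh\xi)$ is induced
from the $(\fn\cap\fg)$-module $V(\xi)$, so its homology is
$H_n(\fn\cap\fg,V(\xi))$. By Kostant's theorem \cite{Kos}, the $\fh$-weights of
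this space are the $x.\xi$ with $x$ of length $n$ in the finite Weyl group. They
are not dominant if $n>0$.

Thus for $n>0$ the functor $F^n$, like $\Ext^n_{U_\zeta}(\Delta(\nu),-)$, vanishes
on modules with a $\nabla$-filtration. Every $V$ embeds in such a module, namely
its injective hull in a finite truncation of $U_\zeta$-mod. So both
$\delta$-functors are universal, and they are isomorphic. Take $V=L(\lambda)$.
\end{proof}

\section{Homology and twisting}\label{stwist}

Fix a simple root $\alpha$ of $\wh\fg$, with $\mathfrak{sl}_2$-triple
$(e,\alpha^\vee,f)$ and with $s$, $a$ as in \S\ref{sspol}. Write
$\fn=\fu\oplus\C f$, where $\fu$ is the sum of the other negative root spaces.
The operators $\ad e$ and $\ad f$ are locally nilpotent and preserve $\fu$.

The automorphism $\sigma=\exp(\ad f)\exp(-\ad e)\exp(\ad f)$ of $\wh\fg$ acts as
$s$ on $\wh\fh$, preserves $\fu$, and interchanges $e$ and $-f$. Let $V^s$ be the
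pullback of a weight module $V$ along $\sigma$. If $e$ and $f$ are locally
nilpotent on $V$, then $\exp(f)\exp(-e)\exp(f)$ is an isomorphism $V\cong V^s$
\cite[\S3.8]{Kac}.

\subsection{A reflection formula}

For a weight module $V$, the space $K^n=H_n(\fu,V)$ is a weight module over
$\C f+\wh\fh+\C e$. Since $\sigma(\fn)=\fu\oplus\C e$ and $s.\nu=s(\nu+\alpha)$, we
have $H_n(V^s)_{s.\nu}\cong H_n(\fu\oplus\C e,V)_{\nu+\alpha}$. Now $\fu$ is an ideal
of codimension one in both $\fn$ and $\sigma(\fn)$, so the Hochschild-Serre
spectral sequences reduce to exact sequences
\begin{gather}
0\to K^n_\nu/fK^n_{\nu+\alpha}\to H_n(V)_\nu
\to\ker(f|_{K^{n-1}_{\nu+\alpha}})\to0,\label{hsf}\\
0\to K^n_{\nu+\alpha}/eK^n_\nu\to H_n(V^s)_{s.\nu}
\to\ker(e|_{K^{n-1}_\nu})\to0.\label{hse}
\end{gather}

\begin{lem}\label{reflect}
Let $V$ be a weight module on which $f$ is locally nilpotent. If
$a(\nu)\notin\Z_{>0}$, then $H_{n+1}(V)_\nu\cong H_n(V^s)_{s.\nu}$ for all $n\in\Z$.
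\end{lem}

\begin{proof}
Let $K$ be any of the $K^n$. As $f$ is locally nilpotent on
$\bigwedge^n\fu\otimes V$, the subspaces $F_j=K_\nu\cap\ker f^j$ exhaust $K_\nu$.
The identity $[e,f^j]=jf^{j-1}(\alpha^\vee-j+1)$ gives
\[
f^{j-1}(fev)=j\,(j-a(\nu))\,f^{j-1}v\qquad(v\in F_j,\ j\ge1).
\]
So $fe$ preserves each $F_j$ and acts on $F_j/F_{j-1}$ by a nonzero scalar. Hence
$fe$ is bijective on $K_\nu$. It follows that $e\colon K_\nu\to K_{\nu+\alpha}$ is
injective, that $f\colon K_{\nu+\alpha}\to K_\nu$ is surjective, and that
$K_{\nu+\alpha}=eK_\nu\oplus\ker(f|_{K_{\nu+\alpha}})$. By \eqref{hsf} and
\eqref{hse}, both spaces in the statement are isomorphic to
$\ker(f|_{K^n_{\nu+\alpha}})$.
\end{proof}

\subsection{Twisting an irreducible module}

Let $\lambda\in\Lambda$ satisfy $a(\lambda)<0$, and put $L=\hL(\lambda)$. The
vectors killed by a power of $f$ form a submodule of $L$ that misses the highest
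weight vector. So $f$ is injective on $L$. Since $\ad f$ is locally nilpotent,
the powers of $f$ form an Ore set in $U(\wh\fg)$, and $L$ embeds in the weight
module $L[f^{-1}]$. Following \cite{Ar}, we define
\[
TL=(L[f^{-1}]/L)^s .
\]

\begin{lem}\label{twist}
With $L=\hL(\lambda)$ as above, the following hold.
\begin{enumerate}
\item $\ch TL=\sum_\nu p_{\nu,\lambda}(-1)\ch M(s.\nu)$. In particular
$TL\in\bO$.
\item If $a(\nu)\notin\Z_{>0}$, then $H_n(TL)_{s.\nu}\cong H_n(L)_\nu$ for all $n$.
\item There is no nonzero quotient of $TL$ on which $f$ is locally nilpotent.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Q=L[f^{-1}]/L$. The action of $f$ on $Q$ is surjective and locally nilpotent.

(1) Let $B$ be an $\wh\fh$-stable complement to $fL$ in $L$. Then
$L=\bigoplus_{j\ge0}f^jB$ and $Q\cong\bigoplus_{j\ge1}f^{-j}B$. We have
$(1-\re^{-\alpha})\ch M(\nu)=\re^\nu\ch U(\fu)$, so Theorem \ref{char} gives
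$\ch B=\sum_\nu p_{\nu,\lambda}(-1)\,\re^\nu\ch U(\fu)$. Since $\ch U(\fu)$ is
$s$-invariant,
\[
\ch TL=s(\ch B)\sum_{j\ge1}\re^{-j\alpha}
=\sum_\nu p_{\nu,\lambda}(-1)\,\frac{\re^{s\nu-\alpha}\ch U(\fu)}{1-\re^{-\alpha}},
\]
and $s\nu-\alpha=s.\nu$.

(2) On $\bigwedge^n\fu\otimes L[f^{-1}]$, the element $f$ acts as the sum of a
locally nilpotent operator and a bijective operator that commute. It is therefore
bijective there, and so on $H_n(\fu,L[f^{-1}])$. By \eqref{hsf}, $L[f^{-1}]$ has no
$\fn$-homology. Hence $H_n(L)\cong H_{n+1}(Q)$. Apply Lemma \ref{reflect} to $Q$.

(3) The element $e$ acts surjectively on $TL=Q^s$, hence on each quotient. A
quotient on which $f$ is locally nilpotent is a direct sum of finite dimensional
$\mathfrak{sl}_2$-modules. On such a sum $e$ is surjective only if the sum is zero.
\end{proof}

\subsection{A criterion for semisimplicity}

\begin{lem}\label{ss}
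Let $N\in\bO$ have finite length. Suppose that
\[
h_\nu(N)\equiv[N:\hL(\nu)]\pmod{t^2}
\]
for every composition factor $\hL(\nu)$ of $N$. Then $N$ is semisimple.
\end{lem}

\begin{proof}
We use induction on the length, and assume $N\neq0$. Choose $\nu$ minimal among
the highest weights of the composition factors of $N$. Every map from $N$ or
$N^\star$ to $M(\nu)^\star$ then lands in the socle $\hL(\nu)$. Since
$H_0(N)_\nu\ne0$, we get from \eqref{hom} an exact sequence
\[
0\to N'\to N\to\hL(\nu)\to0.
\]
By \eqref{top} and the long exact sequence, $h_\nu(N')=h_\nu(N)-1$, and
$h_\xi(N')=h_\xi(N)$ for every other composition factor $\hL(\xi)$ of $N$. So
$H_1(N')_\nu=0$, and $N'$ satisfies the hypothesis. By induction $N'$ is
semisimple, and in particular self-dual. The dual sequence thus reads
\[
0\to\hL(\nu)\to N^\star\to N'\to0.
\]
Because $H_1(N')_\nu=0$, the map $H_0(\hL(\nu))_\nu\to H_0(N^\star)_\nu$ is
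injective. By \eqref{hom}, the inclusion $\hL(\nu)\subset M(\nu)^\star$ extends to
$N^\star$. The extension has image $\hL(\nu)$, so it splits the sequence. Hence
$N^\star$ and $N$ are semisimple.
\end{proof}

\section{Singular Kazhdan-Lusztig theory}\label{ssing}

\subsection{Homology of irreducible modules}

\begin{thm}\label{homology}
For all $\lambda\in\Lambda$ and $\nu\in\wh\fh^*$ we have
$h_\nu(\hL(\lambda))=p_{\nu,\lambda}$.
\end{thm}

\begin{proof}
Fix a $\wh W$-orbit in $\Lambda$. Measure the height of its elements by a linear
form that is $1$ on every simple root, normalized to be real on the orbit. A
translation $t_\gamma\in\wh W$ changes the height of a given weight by a quadratic
function of $\gamma$ \cite[(6.5.2)]{Kac}. Its leading term is positive definite,
because $\langle\lambda+\wh\rho,c\rangle<0$. The translations have finite index
in $\wh W$, so only finitely many elements of the orbit lie below any given
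height. We may therefore use induction on the height of $\lambda$.

If $\langle\lambda+\wh\rho,\alpha^\vee\rangle\le0$ for all simple roots $\alpha$,
then $\lambda$ is antidominant and $p_{\nu,\lambda}=\delta_{\nu,\lambda}$. By
Theorem \ref{char}, $\hL(\lambda)=M(\lambda)$. This module is free of rank one over
$U(\fn)$, so the theorem holds.

Otherwise, choose a simple root $\alpha$ with $a(\lambda)>0$. Put
$\lambda'=s.\lambda$ and $L=\hL(\lambda')$. Then $a(\lambda')<0$, so $TL$ is
defined, and $h_\nu(L)=p_{\nu,\lambda'}$ for all $\nu$ by induction.

\smallskip
\emph{Case 1: $a(\lambda)\notin\Z$.} Lemma \ref{twist}(1), Proposition
\ref{pol}(2) and Theorem \ref{char} give $\ch TL=\ch\hL(\lambda)$. Hence
$TL\cong\hL(\lambda)$. If $a(\nu)\notin\Z$, then Lemma \ref{twist}(2) gives
\[
h_{s.\nu}(\hL(\lambda))=p_{\nu,\lambda'}=p_{s.\nu,\lambda}.
\]
If $a(\nu)\in\Z$, the two outer terms are zero, as $s.\nu-\lambda$ is not in the
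root lattice.

\smallskip
\emph{Case 2: $a(\lambda)\in\Z$.} Let $m_\xi$ be as in Proposition \ref{pol}(3). At
$t=-1$, each of the three lines of \eqref{rec} equals
$p_{s.\nu,\lambda'}(-1)-p_{\nu,\lambda'}(-1)$. So Lemma \ref{twist}(1) and Theorem
\ref{char} give
\[
\ch TL=\ch L+\sum_\xi m_\xi\ch\hL(\xi).
\]
In particular $TL$ has finite length. If $m_\xi\ne0$, then $a(\xi)\in\Z_{>0}$, so
$f$ is locally nilpotent on $\hL(\xi)$. By Lemma \ref{twist}(3), an irreducible
quotient of $TL$ can only be $L$. We obtain an exact sequence
\begin{equation}\label{ses}
0\to N\to TL\to L\to0,\qquad[N:\hL(\xi)]=m_\xi,
\end{equation}
where $f$ is locally nilpotent on $N$. We claim that
\begin{equation}\label{hN}
h_\nu(N)=\sum_\xi m_\xi\,p_{\nu,\xi}\qquad\text{for all }\nu.
\end{equation}

Both sides vanish unless $a(\nu)\in\Z$. Since $N^s\cong N$, Lemma \ref{reflect}
gives
\begin{equation}\label{sym}
h_\nu(N)=t\,h_{s.\nu}(N)\qquad\text{if }a(\nu)\le0.
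\end{equation}
If $a(\nu)=0$, then $s.\nu=\nu$, so $h_\nu(N)=0$, as \eqref{rec} requires.

Now let $a(\nu)\in\Z_{<0}$. By Lemma \ref{twist}(2), the long exact sequence of
\eqref{ses} in weight $s.\nu$ takes the form
\[
\cdots\to H_{n+1}(L)_{s.\nu}\to H_n(N)_{s.\nu}\to H_n(L)_\nu
\xrightarrow{\ \varphi_n\ }H_n(L)_{s.\nu}\to\cdots.
\]
If $\nu\notin W(\lambda).\lambda$, both ends of $\varphi_n$ are zero. Otherwise
$\ell(s.\nu)=\ell(\nu)+1$, so one end is zero by the induction hypothesis and the
parity in Proposition \ref{pol}(1). Thus $\varphi_n=0$ for all $n\in\Z$. Together
with \eqref{sym}, this yields
\[
h_{s.\nu}(N)=p_{\nu,\lambda'}+t^{-1}p_{s.\nu,\lambda'},\qquad
h_\nu(N)=p_{s.\nu,\lambda'}+t\,p_{\nu,\lambda'}.
\]
These are the third line of \eqref{rec} at $s.\nu$ and the first line at $\nu$.
This proves \eqref{hN}.

All $\xi$ with $m_\xi\ne0$ have lengths of the same parity. For two distinct such
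weights $\nu,\xi$, Proposition \ref{pol}(1) therefore gives
$p_{\nu,\xi}\in t^2\Z[t]$. So \eqref{hN} shows that $h_\nu(N)\equiv m_\nu\pmod{t^2}$
whenever $m_\nu\ne0$. By Lemma \ref{ss},
\[
N\cong\hL(\lambda)\oplus\bigoplus_{\xi<\lambda'}\hL(\xi)^{\oplus m_\xi}.
\]
The induction hypothesis applies to each $\hL(\xi)$ in the sum on the right.
Subtracting their contributions from \eqref{hN} leaves
$h_\nu(\hL(\lambda))=p_{\nu,\lambda}$.
\end{proof}

\subsection{Cohomology in singular blocks}

\begin{thm}[{\cite[\S4.2]{Ko}}]\label{main}
Let $l$ be KL-good, let $\mu\in\overline{C^-}\cap X$, and let $J$ be the set of
simple reflections of $W_l$ that fix $\mu$. For all $y,w\in W^+(\mu)$,
\[
\sum_{n\ge0}\dim\Ext^n_{U_\zeta}(\Delta(y.\mu),L(w.\mu))\,t^n
=t^{\ell(w)-\ell(y)}\bar P^J_{y,w}.
\]
\end{thm}

\begin{proof}
By Proposition \ref{ext} and \eqref{weyl}, the left side is
$h_{y.\wh\mu}(\hL(w.\wh\mu))$. By Theorem \ref{homology} this equals
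$p_{y.\wh\mu,w.\wh\mu}$. Since $\wh\mu$ is antidominant, with stabilizer $W_J$ in
$W(\wh\mu)=W_l$, that polynomial is the right side.
\end{proof}

\subsection{Ext-groups between irreducibles}

The consequences drawn in \cite[\S\S4.4--4.5]{Ko} now follow as they do there.
Theorem \ref{main} and its dual give the parity vanishing needed for
\cite[Corollary (3.6)]{CPS}, which expresses the Poincar\'e series of
$\Ext^\bullet(L,L')$ as the sum, over the weights $\nu$, of the products of those
of $\Ext^\bullet(L,\nabla(\nu))$ and $\Ext^\bullet(\Delta(\nu),L')$.

\begin{cor}
In the setting of Theorem \ref{main}, for $w,z\in W^+(\mu)$,
\[
\sum_{n\ge0}\dim\Ext^n_{U_\zeta}(L(w.\mu),L(z.\mu))\,t^n
=\sum_{y\in W^+(\mu)}t^{\ell(w)+\ell(z)-2\ell(y)}\bar P^J_{y,w}\bar P^J_{y,z}.
\]
\end{cor}

Truncation to a finite ideal of weights preserves $\Ext$-groups. So for KL-good
$l$ both formulas also hold for the $q$-Schur algebras and generalized $q$-Schur
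algebras that arise as such truncations.

\end{document}
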